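# The $Y_k$-equivalence in the stable range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $Y_k$-equivalence of Goussarov and Habiro on $3$-manifolds that have $k$ connected summands $S^1\times S^2$. We prove that the $Y_k$-equivalence class of such a manifold is closed under homology cobordism. We deduce that, in this range and in every degree, the relation is governed by three classical invariants: a nilpotent quotient of the fundamental group, a spin bordism class, and the Rochlin invariant. For homology cylinders this gives an exact classification, after stabilization, by the action on nilpotent quotients and the Birman–Craggs homomorphism. We also characterize, for odd $k$ and $b\ge k$, the closed $3$-manifolds that are $Y_k$-equivalent to $\#^b\, S^1\times S^2$.

## 1. Introduction

All $3$-manifolds are compact, connected and oriented, and their boundaries are parametrized. Two of them are *$Y_k$-equivalent* if one is obtained from the other by cutting along a surface and regluing with an element of the $k$-th term of the lower central series of its Torelli group. Using the Johnson filtration instead defines the weaker *$J_k$-equivalence*.

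For small $k$, classical invariants characterize these relations. Among closed manifolds, this is due to Matveev for $Y_1$ [Mt] and to Massuyeau for $Y_2$ [Ms]. Let $\mathcal{IC}$ be the monoid of homology cylinders over a surface $\Sigma$ with one boundary component. Denote by $\rho_k$ its action on $\pi_1(\Sigma)/\Gamma_{k+1}$ and by $\beta$ the Birman–Craggs homomorphism. Massuyeau and Meilhan proved that $(\rho_2,\beta)$ classifies $Y_2$ on $\mathcal{IC}$ [MM1]. They then proved that $Y_3$ is classified by $\rho_3$, the quadratic part of the Alexander polynomial, and the Casson invariant [MM2].

In higher degrees the picture is much more complicated. The LMO invariant supplies many non-classical invariants, and torsion appears in the graded quotients [NSS]. Even the $J_k$-equivalence of homology spheres, which is trivial for $k\le4$ [Fa], is non-trivial for $k=5$ [PR].

In this paper we show that these complications disappear in a stable range. Put $O_k:=\#^k\,(S^1\times S^2)$, and say that $X$ *has $k$ handles* if $X=X_0\# O_k$ for some $X_0$. Let $\approx_k$ be the relation generated by $Y_k$-equivalence and smooth homology cobordism relative to the boundary.

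**Theorem A.** *Let $X$ have $k$ handles. If $X'\approx_k X$, then $X'$ is $Y_k$-equivalent to $X$. In particular, if $M$ and $M'$ are homology cobordant, then $M\#O_k$ and $M'\#O_k$ are $Y_k$-equivalent.*

For instance, $0$-surgery on any slice link with $b\ge k$ components is $Y_k$-equivalent to $O_b$. Some handles are needed. For $k=3$, the Casson invariant gives counterexamples with no handle, and the Alexander polynomial gives counterexamples with one handle.

The closest earlier result is due to Garoufalidis [Ga, Cor. 3]. He observed that a diagram with an internal edge vanishes in the graded quotient of the finite-type filtration when its colors do not span the rational homology. This observation suggests Theorem A, but gives no control on the errors of higher degree. The connection between claspers with an unknotted leaf and homology cobordism comes from [GL2, L1, CT].

We say that $X$ and $X'$ are *$k$-bordant* if the following data exist:

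- isomorphisms $\pi_1(X)/\Gamma_{k+1}\simeq N\simeq\pi_1(X')/\Gamma_{k+1}$;
- a spin $4$-manifold $B$ of signature zero with $\partial B=X'\cup(-X)$;
- a map $B\to K(N,1)$ inducing the given isomorphisms.

For closed manifolds this means that, for suitable spin structures, $X$ and $X'$ have the same class in $\Omega_3^{\rm Spin}(N)$ and the same Rochlin invariant. (The signature can be changed by $16$ using a $K3$ surface.)

**Theorem B.** *Let $X$ have $k$ handles. Every manifold $k$-bordant to $X$ is $Y_k$-equivalent to $X$. Conversely, any two $Y_{3k+1}$-equivalent manifolds are $k$-bordant.*

Bordism over nilpotent quotients was used by Cochran, Gerges and Orr to classify a different surgery relation [CGO]. We use their passage from bordisms to links, which is in the spirit of Kreck's stable classification of $4$-manifolds [Kr].

For homology cylinders there is no loss of degree. Let $\mathcal C[k]=\ker\rho_k$ and let $\tau_k:\mathcal C[k]\to \mathrm D_k$ be the Johnson homomorphism. Let $\mathrm D'_k\subset \mathrm D_k$ be the subgroup generated by tree diagrams; it equals $\mathrm D_k$ when $k$ is odd [L2].

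**Theorem C.** *Let $k\geq2$ and $M,M'\in\mathcal{IC}$. The following assertions are equivalent:*

(a) *$M\#O_k$ and $M'\#O_k$ are $Y_k$-equivalent;*

(b) *$M\#O_m$ and $M'\#O_m$ are $Y_k$-equivalent for some $m$;*

(c) *$M\approx_kM'$;*

(d) *$\beta(M)=\beta(M')$, $\rho_k(M)=\rho_k(M')$ and, if $k$ is even, $\rho_{k+1}(M)^{-1}\rho_{k+1}(M')\in\mathrm D'_k$.*

In genus $0$, a homology sphere $P$ with trivial Rochlin invariant therefore has the property that $P\#O_k$ is $Y_k$-equivalent, hence $J_k$-equivalent, to $O_k$ for every $k$. This contrasts with [PR]. The relation $\approx_k$ on $\mathcal{IC}$ was described by Levine [L1, L2] and by Conant, Schneiderman and Teichner [CST], up to a $2$-torsion ambiguity. We use their results, and §4 handles that ambiguity.

Our last statement involves no stabilization.

**Theorem D.** *Let $k\ge3$ be odd and $b\ge k$. A closed $3$-manifold $X$ is $Y_k$-equivalent to $O_b$ if and only if $\pi_1(X)/\Gamma_{k+1}$ is free nilpotent of rank $b$ and class $k$, and the Rochlin invariant of every spin structure on $X$ vanishes.*

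These results do not classify the $Y_k$-equivalence on manifolds without handles, and they do not settle the Goussarov–Habiro conjecture on $\mathcal{IC}$. Nor do we know the least number of handles for which Theorem A holds.

The paper is organized as follows. Section 2 collects the facts on claspers that we need. Theorem A is proved in §3, Theorem B in §4, and Theorems C and D in §5.

## 2. Preliminaries on the equivalence relations

### 2.1. Calculus of claspers

A *clasper* means a connected graph clasper, and its *degree* is its number of nodes. A clasper of degree $n$ has at most $n+2$ leaves. We use the following facts from [Go, Ha, GGP]; see also [MM2, App. A].

**(C1)** Two manifolds are $Y_n$-equivalent if and only if they differ by surgery along a disjoint union of tree claspers of degree $n$. Such a surgery preserves homology, linking numbers, and $\pi_1/\Gamma_{n+1}$ together with the maps induced from the boundary.

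**(C2)** A leaf is *trivial* if it bounds a disk that induces its framing and misses the rest of the clasper. Surgery along a clasper with a trivial leaf does not change the manifold. If the clasper is a tree, a curve crossing the disk once is multiplied by a conjugate of the iterated commutator, prescribed by the tree, of conjugates of the other leaves.

**(C3)** Passing a clasper of degree $m$ through another one of degree $n$ preserves the $Y_{m+n}$-equivalence class.

Let $V$ be a handlebody of even genus, identified with $\Sigma\times I$. A manifold $W$ with $\partial W=\partial V$ is a homology cylinder exactly when $H_1(\partial V)\to H_1(W)$ is onto and has the same kernel as for $V$. We denote the set of these manifolds by $\mathcal Y(V)$. All of them are $Y_1$-equivalent to $V$ [Ha, Hb].

**(C4)** The monoid $\mathcal Y(V)/Y_n$ is a group. The $Y_{n+1}$-classes of manifolds $Y_n$-equivalent to $V$ form an abelian subgroup $\mathcal G_n$ of $\mathcal Y(V)/Y_{n+1}$. Write $[D]\in\mathcal G_n$ for the class of $V_D$, where $D$ has degree $n$. Then:

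- disjoint union of claspers corresponds to addition;
- $[D]$ does not depend on the position of the edges, except that a half-twist changes its sign;
- $[D]$ is additive when a leaf is written as a band sum of two framed knots.

### 2.2. Capping

Suppose that $V=H\natural T_1\natural\cdots\natural T_s$, where $H$ is a handlebody and the $T_i$ are solid tori with chosen framed cores. A clasper is *standard* if its nodes lie in $H$, its edges go around none of the $T_i$, and each leaf either lies in $H$ or is a parallel copy of one of the cores.

Select some of the cores and call them $z_1,\dots,z_r$. For $W\in\mathcal Y(V)$, let $W_Z$ be the result of attaching $2$-handles along the corresponding longitudes on $\partial V$. Adding the $r$ solid tori back to $W_Z$ by boundary connected sum gives an element $\epsilon(W)\in\mathcal Y(V)$. The map $\epsilon$ respects $Y_n$-equivalence and homology cobordism, and it induces an endomorphism of $\mathcal G_n$.

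**Lemma 2.1.** *The kernel of $\epsilon$ on $\mathcal G_n$ is generated by the standard claspers having a leaf parallel to some $z_i$.*

*Proof.* Move the edges of a given clasper, and split off from its leaves every passage around some $T_i$. By (C4), this shows that standard claspers generate $\mathcal G_n$. The map $\epsilon$ fixes those with no $z_i$-leaf and, by (C2), kills the others. Now write $w=w-\epsilon(w)$ for $w\in\ker\epsilon$. ∎

### 2.3. Working modulo homology cobordism

The relation $\approx_k$ is a congruence on the group $\mathcal Y(V)/Y_k$.

**Lemma 2.2.** *If $W\approx_kV$, then $W$ is $Y_k$-equivalent to a manifold that is homology cobordant to $V$.*

*Proof.* Let $\mathcal N\subset\mathcal Y(V)/Y_k$ be the image of the manifolds homology cobordant to $V$. It is a submonoid, and it contains $W\circ\overline W$ for every $W$, where $\overline W$ is the mirror image.

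Let $W$ be cobordant to $V$ and let $W'$ represent its inverse modulo $Y_k$. Then $E:=W\circ W'$ is $Y_k$-equivalent to $V$ and cobordant to $W'$. So $W'\circ\overline E$ is cobordant to $V$ and $Y_k$-equivalent to $W'$. Hence $\mathcal N$ is a subgroup.

If $W_1$ and $W_2$ are cobordant, then $W_1\circ\overline{W_2}$ and $W_2\circ\overline{W_2}$ lie in $\mathcal N$, so $\mathcal NW_1=\mathcal NW_2$. Thus the coset $\mathcal NW$ depends only on the $\approx_k$-class of $W$. ∎

It follows that the $\approx_{n+1}$-classes of the manifolds $W\approx_nV$ form a quotient $\overline{\mathcal G}_n$ of $\mathcal G_n$.

Let $\mathcal T_n$ be the group of trees with $n$ trivalent vertices and leaves colored by $H_1(V)$, modulo the AS, IHX and multilinearity relations. If $u$ is a rooted tree, $\langle c,u\rangle$ denotes the tree obtained by coloring its root with $c$. We need four published results.

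**(T1)** For $n\ge2$, there is an epimorphism $\mathcal T_n\to\overline{\mathcal G}_n$. Up to sign, it sends a tree to the class of any tree clasper of that shape whose leaves have the given homology classes [L1].

**(T2)** For a tree $T$ and a leaf $v$ of color $c(v)$, let $T_v$ be $T$ rooted at $v$. The *framing relation* $\sum_v\langle c(v),[T_v,T_v]\rangle=0$ holds in $\overline{\mathcal G}_n$ for odd $n\geq3$ [CST].

**(T3)** Rooted trees modulo AS and IHX form the free quasi-Lie ring. The kernel of its map to the free Lie ring is generated, as a group, by the elements $[J,J]$ [L2].

**(T4)** In degree one, the class $Y(a,b,c)\in\mathcal G_1$ of a clasper depends only on the classes $a,b,c$ of its leaves in the first homology of the frame bundle of $V$. This homology group is an extension of $H_1(V)$ by a group $\{0,s\}$ of order two. Knots that are null-homologous with Seifert framing have class $0$. The symbol $Y$ is multilinear and antisymmetric, and $Y(c,a,a)=Y(c,a,s)$ [MM1].

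## 3. Absorption of homology cobordisms

### 3.1. Reduction to ribbon cobordisms

Say that $M'$ is *ribbon above* $M$ if it is obtained from some $M\#O_r$ by surgery along a framed link whose components form a basis of $H_1(M\#O_r)/H_1(M)$. Equivalently, there is a homology cobordism from $M$ to $M'$ with handles of index $1$ and $2$ only.

**Lemma 3.1.** *If $M$ and $M'$ are homology cobordant, then some manifold is ribbon above both.*

*Proof.* Decompose the cobordism into handles of index $1$, $2$ and $3$. The boundary map from $2$-handles to $1$-handles is onto, so after handle slides its matrix is $(\mathrm{Id},0)$. The $1$-handles and the first block of $2$-handles form a homology cobordism. The remaining handles form another one, which has only handles of index $1$ and $2$ when turned upside down. ∎

**Proposition 3.2.** *Let $X$ have $k$ handles and let $M$ be $Y_{k-1}$-equivalent to $X$. (For $k=1$, the manifold $M$ is arbitrary.) If $M'$ is ribbon above $M$, then $M'$ is $Y_k$-equivalent to $M$.*

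*Proof of Theorem A, assuming Proposition 3.2.* By Lemma 3.1, $X'$ is joined to $X$ by a chain of $Y_k$-equivalences and ribbon cobordisms, taken in either direction. By induction on $k$, every manifold in the chain is $Y_{k-1}$-equivalent to $X$. By Proposition 3.2, every step is then a $Y_k$-equivalence. ∎

The rest of this section proves Proposition 3.2. Write $M=X_G$, where $G$ is a union of claspers of degree $k-1$. Let $S_1,\dots,S_k\subset X$ be disjoint spheres with connected complement. For $k=1$, take $X=M$, $G=\varnothing$, and use no sphere.

### 3.2. A handlebody containing the cobordism

We have $M'=M_{U\cup L}$, where $U$ is a trivial $0$-framed link with $r$ components and $L$ is the attaching link of the $2$-handles. We normalize $L$ in three steps.

1. By sliding the $1$-handles, we arrange that each $L_i$ is null-homologous in $M$ and that $\mathrm{lk}(L_i,U_j)=\delta_{ij}$.
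2. By sliding $L$ over $U$, we arrange that $\mathrm{lk}(L_i,L_j)=0$ for $i\ne j$.
3. By twisting along the sphere of the $i$-th $1$-handle, we arrange that $L_i$ has framing $0$.

By general position we may regard $U\cup L$ as a link in $X\setminus G$, with $U$ bounding disks disjoint from the $S_j$. The normalization still holds in $X$, by (C1).

Push each $U_i$ across $L_i$ at one positive intersection point of $L_i$ with its disk. We get a trivial link $z_1,\dots,z_r$ bounding disjoint disks $\Delta_1,\dots,\Delta_r$. Then $L$ is null-homologous in the exterior of the $z_i$, and $U_i$ is a band sum of $z_i$ with a meridian of $L_i$.

Cut the exterior of the $z_i$ along the disks $\Delta_i$ and the spheres $S_j$. In the resulting connected manifold choose a handlebody $H$ onto which the rest is built with handles of index at least $2$. Add to $H$ one $1$-handle across each $\Delta_i$ and one across each $S_j$. This gives a handlebody
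$$V_0=H\natural T(x_1)\natural\cdots\natural T(x_r)\natural T(y_1)\natural\cdots\natural T(y_k),$$
where the core $x_i$ crosses $\Delta_i$ once and the core $y_j$ crosses $S_j$ once.

The exterior of the $z_i$ is obtained from $V_0$ by attaching handles of index at least $2$. So we can isotope $G\cup L$ into $V_0$. After further isotopies of $L$ across $2$-handles, each $L_i$ is null-homologous in $V_0$.

Choose an arc $a_i\subset\Delta_i$ from $z_i$ to $V_0\cap\Delta_i$. Let $V$ be the union of $V_0$ and a regular neighborhood of all the $a_i\cup z_i$. Thus $V=V_0\natural T(z_1)\natural\cdots\natural T(z_r)$, and $V\cap\Delta_i$ is an annulus. We may assume that $V$ has even genus and contains $U$.

Let $A_i\subset T(z_i)$ be the annulus that prolongs $\Delta_i$ outwards, from $z_i$ to $\partial V$. The caps defining $W_Z$ are attached along the outer boundaries of the $A_i$. One side of $\Delta_i\cup A_i$ is called *upper*, and anything that runs along $a_i$ is kept on that side.

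For $W\in\mathcal Y(V)$, let $X(W)$ be the result of replacing $V$ by $W$ in $X$. We call $W$ *admissible* if
$$\text{(i)}\ \ X(W)=M',\qquad\qquad\text{(ii)}\ \ W_Z\ \text{is $Y_k$-equivalent to}\ (V_Z)_G .$$

**Lemma 3.3.** *The manifold $V_{G\cup U\cup L}$ belongs to $\mathcal Y(V)$ and is admissible.*

*Proof.* For the first claim we may ignore $G$. The link $L$ is null-homologous in $V_0$ and has zero linking matrix. Hence, in the exterior of $U\cup L$, the longitude of $L_i$ is homologous to the meridian of $U_i$, and the surgery kills this meridian.

The surgery along $U_i$ identifies the meridian of $L_i$ with a class coming from $\partial V$. So $H_1(\partial V)$ surjects onto the homology of the surgered manifold. A meridian curve of $V$ is homologous to a combination of meridians of $U$, so it dies. Since the kernel has rank equal to the genus, it is the same as for $V$.

Condition (i) holds by construction. In $V_Z$, the knot $U_i$ is isotopic to a $0$-framed meridian of $L_i$, so $U\cup L$ cancels. This gives (ii). ∎

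For $k=1$, this proves Proposition 3.2. We now assume $k\geq2$.

### 3.3. Use of the spheres

Fix $n$ with $1\le n\le k-1$. Call $w\in\mathcal G_n$ *absorbable* if, for every admissible $W$ that is $Y_n$-equivalent to $V$, there are admissible manifolds with classes $[W]+w$ and $[W]-w$. The absorbable elements form a subgroup.

**Lemma 3.4.** *If $D$ is a standard clasper of degree $n$ with a leaf parallel to some $z_i$, then $[D]$ is absorbable.*

*Proof.* Let $\ell_0$ be a leaf parallel to $z_1$, say. We place $\ell_0$ in $\Delta_1$. All other leaves parallel to some $z_i$, and the edges leading to them, are placed on the upper sides. Let $\ell_1,\dots,\ell_p$ be the leaves parallel to $x_1$. These are the only parts of $D$ that cross the subdisk of $\Delta_1$ bounded by $\ell_0$. We argue by induction on $p$.

*Step 1: a clasper with a trivial leaf in $X$.* Besides $\ell_0$, the clasper $D$ has at most $n+1\le k$ leaves. So at least $p$ of the tori $T(y_j)$ carry no leaf, say those with $j\le p$. Let $\widetilde D$ be obtained from $D$ by band-summing $\ell_j$ with $y_j$ for $j=1,\dots,p$. The bands are taken in $V$, disjoint from the disks, the annuli $A_i$ and the spheres. By (C4),
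$$[\widetilde D]=[D]+\sum_{\varnothing\neq I\subset\{1,\dots,p\}}\pm[D_I],$$
where $D_I$ is the standard clasper having $y_j$ in place of $\ell_j$ for $j\in I$. Each $[D_I]$ is absorbable by induction. So it suffices to prove that $[\widetilde D]$ is absorbable. (For $p=0$ we have $\widetilde D=D$.)

The $j$-th modified leaf crosses $\Delta_1$ once and $S_j$ once, and nothing else in $\widetilde D$ meets $S_j$. The two crossing points divide this leaf into two arcs. Tube $\Delta_1$ to $S_j$ along the arc that carries no edge. Doing this for all $j\le p$ gives a disk $\widetilde\Delta\subset X$ bounded by $\ell_0$ and disjoint from the rest of $\widetilde D$.

*Step 2: making room for $W$.* Choose a spine $\Gamma$ of $V$ containing the cores $x_i$, $y_j$ and $z_i$. We may assume that $\Gamma$ misses $\widetilde D$ and the tubes, and that it meets $\widetilde\Delta$ only in one point of $x_1$ and one point of each $y_j$ with $j\le p$.

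The tubes lie in $V$, so all these points lie in the component of $\widetilde\Delta\cap V$ that contains $\ell_0$. Push $\ell_0$ across them by finger moves in that component. This is an isotopy of $\widetilde D$ inside $V$, and we call the result $D'$. It has two properties:

- $D'$ is disjoint from $\Gamma$ and from the annuli $A_i$;
- its leaf $\ell_0$ bounds a disk in $X$ that misses $\Gamma$ and the rest of $D'$.

Let $V^-$ be a regular neighborhood of $\Gamma$, thin enough to miss $D'$ and this disk. We identify $V^-$ with $V$ by means of a collar. Given an admissible $W$ that is $Y_n$-equivalent to $V$, let $W'$ be obtained from $V$ by replacing $V^-$ with $W$ and doing surgery along $D'$. By (C1) and (C4), we have $[W']=[W]+[\widetilde D]$.

*Step 3: $W'$ is admissible.* The leaf $\ell_0$ of $D'$ is trivial in $X(W)$. Hence $X(W')=X(W)=M'$, which is (i).

Since $D'$ misses the $A_i$, the caps of $V_Z$ extend along these annuli to caps of $V^-$ that are disjoint from $D'$. We can therefore apply (ii) for $W$ inside $W'_Z$. This shows that $W'_Z$ is $Y_k$-equivalent to the result of surgery on $V_Z$ along $D'$ and a copy $G^-\subset V^-$ of $G$.

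In $V_Z$ the clasper $D'$ is isotopic to $\widetilde D$, whose leaf $\ell_0$ is trivial because of the cap of $z_1$. Isotope $G^-$ off the disk bounded by this leaf, passing through $D'$ when necessary. By (C3) this preserves the $Y_k$-class, since $(k-1)+n\ge k$. Now delete $D'$ by (C2). What remains is $(V_Z)_G$, so $W'$ satisfies (ii).

The same construction with a half-twisted edge produces the class $[W]-[\widetilde D]$. ∎

### 3.4. Proof of Proposition 3.2

We show by induction on $n\le k$ that some admissible $W$ is $Y_n$-equivalent to $V_G$. The case $n=1$ is Lemma 3.3.

Let $W$ be such a manifold for some $n\le k-1$. Both $W$ and $V_G$ are $Y_n$-equivalent to $V$. By (ii), and since $G\subset V_0$, we have $\epsilon[W]=[V_G]=\epsilon[V_G]$ in $\mathcal G_n$. By Lemmas 2.1 and 3.4, the element $[W]-[V_G]$ is absorbable. So some admissible manifold has class $[V_G]$, which means that it is $Y_{n+1}$-equivalent to $V_G$.

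For $n=k$ we conclude that $M'=X(W)$ is $Y_k$-equivalent to $X(V_G)=M$. ∎

## 4. Bordism over nilpotent quotients

### 4.1. Surgery along deep links

**Proposition 4.1.** *Let $L$ be a framed link in a $3$-manifold $X$ whose components lie in $\Gamma_{k+1}\pi_1(X)$. Assume that its linking matrix is even, unimodular and of signature zero. Then $X_L\approx_kX$.*

*Proof.* After handle slides, $L=K\cup K'$, where $K$ and $K'$ have $r$ components each and zero linking matrices, and $\mathrm{lk}(K_i,K'_j)=\delta_{ij}$. Choose a handlebody $H\supset L$ onto which $X$ is built with handles of index at least $2$. After isotopies across $2$-handles, the components of $L$ lie in $\Gamma_{k+1}\pi_1(H)$.

Join each $K'_j$ to $\partial H$ by an arc missing $K$. Let $W$ be the exterior in $H$ of $K'$ and these arcs. For a trivial link with unknotted arcs, the same construction gives $V=H\natural T(z_1)\natural\cdots\natural T(z_r)$, where $z_j$ is the meridian of the $j$-th component. We may assume that $V$ has even genus.

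Since $K'$ is null-homologous with zero linking matrix, $W$ belongs to $\mathcal Y(V)$. Capping the meridians gives $W_Z=V_Z=H$. We shall modify $K'$, preserving $X_L$ and all the above properties, until $W\approx_kV$. So assume that $W\approx_nV$ for some $n$ with $1\le n\le k-1$. Let $\mathcal R\subset\overline{\mathcal G}_n$ be the subgroup generated by the trees with at least two leaves colored by the $z_j$.

*Step 1: any element of $\mathcal R$ can be added to the class of $W$.* Let $D\subset W\setminus K$ be a tree clasper of degree $n$. Assume that one leaf is a meridian of $K'_j$ and another one is the parallel of $K_i$; the remaining leaves are arbitrary.

The first leaf is trivial in $H\setminus K$. So surgery along $D$ leaves $(H,K)$ unchanged and replaces $K'$ by a new link, whose exterior is $W_D$. By (C2), the class of $K'_j$ is multiplied by a commutator involving $K_i$, so it stays in $\Gamma_{k+1}\pi_1(H)$. Linking numbers are preserved. The second leaf is trivial in $X_L$, so the manifold $X_L$ does not change.

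The knot $K_i$ is homologous to $z_i$ in $W$. Both knots are null-homologous in $H$ with Seifert framing, so they also have the same class in the homology of the frame bundle of $W$.

Write $W$ as the result of surgery on $V$ along claspers of degree one, disjoint from $D$. By (C3), $W_D$ is $Y_{n+1}$-equivalent to $W\circ V_D$. By (T1) or (T4), the class of $W$ has therefore changed by a tree with leaves colored $z_j$ and $z_i$. Its shape, its sign and its other colors are arbitrary.

*Step 2: the class of $W$ lies in $\mathcal R$.* This class is killed by $\epsilon$. By (T1), or by Lemma 2.1 if $n=1$, it is a sum of trees, each having a leaf colored by some $z_j$. Modulo $\mathcal R$ it thus has the form $\sum_j\langle z_j,u_j\rangle$, where $u_j$ is a combination of rooted trees with $n+1$ leaves in $H$.

The longitude of $K'_j$ is a curve on $\partial V$. Its class in $\pi_1(W_Z)/\Gamma_{n+2}$ depends only on the $\approx_{n+1}$-class of $W$, by (C1) and Stallings' theorem [St]. By (C2), this class is $\pm u_j$, read in the free Lie ring on $H_1(H)$; trees with two $z$-leaves contribute nothing after capping. Since $K'_j\in\Gamma_{k+1}\subset\Gamma_{n+2}$, the element $u_j$ vanishes in the free Lie ring.

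Suppose $n\geq2$. By (T3), $u_j$ is a sum of elements $[J,J]$. Apply (T2) to the tree $\langle z_j,J\rangle$. One term of the relation is $\langle z_j,[J,J]\rangle$, and every other term has two leaves colored $z_j$. So $\langle z_j,[J,J]\rangle\in\mathcal R$.

Suppose $n=1$. By multilinearity and antisymmetry, $\langle z_j,u_j\rangle$ is a combination of elements $Y(z_j,a,a)$ and $Y(z_j,a,s)$. By (T4), each of them equals $\pm Y(a,z_j,z_j)$, which lies in $\mathcal R$.

Steps 1 and 2 allow us to arrange that $W\approx_{n+1}V$. By induction, we reach $W\approx_kV$.

*Step 3: conclusion.* By Lemma 2.2, there is a union $G\subset W\setminus K$ of claspers of degree $k$ such that $W_G$ is homology cobordant to $V$. This gives a homology cobordism from $X\#O_r$ to $X_{K'\cup G}$. Under it, the components of $K$ correspond to the standard generators of $H_1(O_r)$.

Precede this cobordism by the $r$ one-handles leading from $X$ to $X\#O_r$, and follow it by $2$-handles along $K$. The result is a homology cobordism from $X$ to $X_{L\cup G}$, which is $Y_k$-equivalent to $X_L$. ∎

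**Corollary 4.2.** *If $X$ and $X'$ are $k$-bordant, then $X\approx_kX'$.*

*Proof.* We follow [CGO]. Let $B\to K(N,1)$ be a $k$-bordism. Surgery on circles, with framings chosen to preserve the spin structure, does not change the signature. Since $N$ is finitely presented, finitely many such surgeries give $\pi_1(B)=N$.

Now $\pi_1(X)$ and $\pi_1(X')$ both surject onto $\pi_1(B)$. After sliding their feet, the $1$-handles determine null-homotopic circles, and surgery on these circles trades them for $2$-handles. The $3$-handles are treated dually.

Thus $B$ is the trace of a surgery along a link $L\subset X$. Its components die in $N$, so they lie in $\Gamma_{k+1}\pi_1(X)$. Its linking matrix $\Lambda$ is even and has signature zero. Finally, $H_1(X')\simeq H_1(X)\oplus\operatorname{coker}\Lambda$ and $H_1(X')\simeq H_1(X)$, so $\Lambda$ is unimodular. Proposition 4.1 applies. ∎

### 4.2. Proof of Theorem B

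The first statement follows from Corollary 4.2 and Theorem A.

For the converse, let $T\subset X$ be a tree clasper of degree $3k+1$. It has $3k+3$ leaves, so some edge separates it into two rooted trees $T_1$ and $T_2$ with at least $k+1$ leaves each. Surgery along $T$ is the same as surgery along $T_1$, $T_2$ and a small $0$-framed Hopf link, where the roots of $T_1$ and $T_2$ are meridians of the two components.

Eliminate $T_1$ and $T_2$ by (C2). We get $X_T=X_L$, where $L$ has the linking matrix of the Hopf link and its components lie in $\Gamma_{k+1}\pi_1(X)$. The trace $B$ of this surgery has signature zero, and every spin structure on $X$ extends to it.

The inclusion of $X$ in $B$ induces an isomorphism on $\pi_1/\Gamma_{k+1}$, and the inclusion of $X_T$ induces an epimorphism. The latter is also an isomorphism, by (C1) and because finitely generated nilpotent groups are Hopfian. So $B$ is a $k$-bordism. Stacking such traces, with spin structures chosen successively, proves the converse. ∎

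## 5. Characterization for homology cylinders

Write $V=\Sigma\times I$ and $F=\pi_1(\Sigma)$. We use the following description of $\beta$ from [MM1]: for every spin structure $\sigma$, the Rochlin invariant of the closed manifold $W\cup(-V)$ is $8\beta(W)(\sigma)$. The homomorphism $\beta$ is invariant under $Y_2$-equivalence and homology cobordism [L1].

We also use two facts about Johnson homomorphisms. First, $\tau_j(Y_j\mathcal{IC})=\mathrm D'_j$ [GL1, Hb, L2]. Second, for $j\geq2$, the map $\tau_j$ sends $Y_{j-1}\mathcal{IC}\cap\mathcal C[j]$ onto $\mathrm D_j$. For odd $j$ this follows from the first fact, and for even $j$ it is proved in [CST].

**Proposition 5.1.** *Let $k\ge2$ and $W\in\mathcal{IC}$. Then $W\approx_kV$ if and only if $\beta(W)=0$, $W\in\mathcal C[k]$ and $\tau_k(W)\in\mathrm D'_k$.*

*Proof.* If $W\approx_kV$, then $W$ is $\approx_{k+1}$-equivalent to an element of $Y_k\mathcal{IC}$. Since $\beta$ and $\rho_{k+1}$ are invariant under $\approx_{k+1}$, the conditions are necessary.

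Conversely, assume them. Composing $W$ with suitable elements of $Y_k\mathcal{IC}$, we can kill $\tau_k,\tau_{k+1},\dots,\tau_{2k+1}$ one after the other. So we may assume that $W\in\mathcal C[2k+2]$. Put $F_j=F/\Gamma_jF$. The closed manifold $E=W\cup(-V)$ then maps to $K(F_{2k+3},1)$. Fix a spin structure $\sigma$ on $E$.

The Atiyah–Hirzebruch filtration of $\Omega_3^{\rm Spin}(F_j)$ has as graded pieces subquotients of $H_3(F_j)$, $H_2(F_j;\mathbb Z_2)$ and $H_1(F_j;\mathbb Z_2)$. The map $H_3(F_{2k+3})\to H_3(F_{k+2})$ is zero by a theorem of Igusa and Orr [IO]. The map $H_2(F_{k+2};\mathbb Z_2)\to H_2(F_{k+1};\mathbb Z_2)$ is zero by Hopf's formula. Hence the class of $E$ in $\Omega_3^{\rm Spin}(F_{k+1})$ comes from
$$\Omega_3^{\rm Spin}(F)\simeq H_1(F)\otimes\Omega_2^{\rm Spin}.$$

Such a class is detected by the Arf invariants of the surfaces dual to the classes $\xi\in H^1(F;\mathbb Z)$. Eight times this Arf invariant is the difference between the Rochlin invariants of $\sigma+\xi$ and $\sigma$ [KT]. It vanishes because $\beta(W)=0$.

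So $E$ bounds a spin $4$-manifold over $K(F_{k+1},1)$. Its signature is divisible by $16$, again because $\beta(W)=0$, and we make it zero by connected sums with $\pm K3$. Thus $W$ and $V$ are $k$-bordant, and Corollary 4.2 gives $W\approx_kV$. ∎

### 5.1. Proof of Theorem C

The equivalence of (c) and (d) follows from Proposition 5.1, applied to a representative of $M^{-1}\circ M'$ in the group $\mathcal{IC}/Y_{k+1}$. The implication (c)⇒(a) follows from Theorem A, and (a)⇒(b) is trivial.

Assume (b), so that $M'\#O_m=(M\#O_m)_G$ for a union $G$ of claspers of degree $k$. Let $y$ be the link formed by the $m$ circle factors in $M\#O_m$, isotoped off $G$. Surgery along $y$ turns $M\#O_m$ into $M$. It therefore turns $M'\#O_m$ into a manifold $M''$ that is $Y_k$-equivalent to $M$.

The subgroups $H_1(M)$ and $H_1(M')$ are both the image of the homology of the boundary. So they correspond to each other under the surgery along $G$, and $y$ gives a basis of $H_1(M'\#O_m)/H_1(M')$. Thus $M''$ is ribbon above $M'$, which proves (c). ∎

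### 5.2. Proof of Theorem D

The conditions are necessary by (C1) and by the invariance of the Rochlin function under $Y_2$-equivalence [Ms].

Conversely, they imply that $H_1(X)\simeq\mathbb Z^b$, so $X$ is $Y_1$-equivalent to $O_b$ [Mt]. View $O_b$ as the double of a handlebody $V_0$ of genus $b$, and push the claspers into one half. We get $X=W_0\cup(-V_0)$, where $W_0$ is $Y_1$-equivalent to $V_0$.

By Stallings' theorem, $\pi_1(W_0)/\Gamma_{k+1}$ is free nilpotent of rank $b$. Its quotient by the meridians of $V_0$ is $\pi_1(X)/\Gamma_{k+1}$, which is isomorphic to it. By the Hopf property, these meridians are trivial in $\pi_1(W_0)/\Gamma_{k+1}$.

If $b$ is odd, add a solid torus to both $W_0$ and $V_0$. In either case we obtain a homology cylinder $W\in\mathcal Y(V)$. The condition on the meridians says that $W\in\mathcal C[k]$, and the condition on Rochlin invariants says that $\beta(W)=0$. Since $k$ is odd, Proposition 5.1 gives $W\approx_kV$.

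Capping the extra solid torus if there is one, we get $W_0\approx_kV_0$, and hence $X\approx_kO_b$. As $b\ge k$, Theorem A shows that $X$ is $Y_k$-equivalent to $O_b$. ∎
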